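\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{20mm}
{\Large\bf An eikonal model for multiple interactions with exact momentum conservation and exact factorisation}
\vskip 5mm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 5mm
\begin{abstract}
\noindent
We construct an eikonal model of the underlying event in which every event conserves momentum, no probability is negative, and the generated events reproduce exactly both the total cross section and the factorised inclusive cross section, at all transverse momenta. With a soft term fixed by the total cross section, the number of scatters, their momentum fractions and the hard scatters are independent of the matching scale $p_{tmin}$, event by event. The construction is optimal: apart from a borderline case, it works for every inclusive spectrum for which any such model exists. We bound this range from both sides in terms of the momentum that the scatters carry. The results are analytic and hold at parton level; no comparison with data is made.
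\end{abstract}
\end{titlepage}

\section{Introduction}

In this paper we give a way of sharing the momenta of two colliding hadrons among several parton-parton scatters without changing the cross sections from which those scatters were calculated. Multiple scatters build up the underlying event, which accompanies every hard process at a hadron collider.

Our starting point is the model of Borozan and Seymour \cite{BS}. They added soft scatters below a scale $p_{tmin}$ to the hard model of \cite{BFS}, fixed their rate from the total cross section, and obtained a good description of the CDF data \cite{CDF}. Two problems remained. The predictions still depended on $p_{tmin}$. Also, scatters that violated momentum conservation were vetoed, so the events did not have the inclusive cross section used in the eikonal.

The model has since been much developed \cite{BBS,GKL,BGK}, but $p_{tmin}$ is now a tuned function of energy and scatters that do not fit are still rejected. Technical choices affecting this rejection change the tail of the multiplicity distribution by up to 50\% \cite{BGK}. Pythia instead rescales the parton densities after each scatter \cite{Pythia}, which alters the spectrum of the later ones; see \cite{FGS} for a recent refinement of these densities.

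The closest work to ours is Gribov-Regge theory with energy sharing \cite{NEXUS}. There the AGK cancellations \cite{AGK} give the exact inclusive cross section, but the weights need not be probabilities: Werner finds a no-interaction weight of about $-0.4$ in central collisions \cite{Werner}. EPOS4 regularises the weights, which spoils the cancellations. It then compensates for the resulting deformation by means of saturation scales, and recovers factorisation at large $p_t$ \cite{Werner}. To our knowledge, no existing model combines momentum conservation, positivity and the exact inclusive spectrum.

Our aim is to obtain all three, keeping the total cross section as the phenomenological input, and to determine when this is possible. In Sec.2 we state the requirements. In Sec.3 we construct the event distribution, and in Sec.4 we describe how to sample it. In Sec.5 we compare it with other treatments, prove that its range of validity cannot be enlarged, and establish its invariance under changes of $p_{tmin}$.

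\section{Eikonal cross sections and conditions on the final state}

In this section we fix the notation and say what we require of a model.

Let $\omega$ denote all the variables of one scatter, and let $x(\omega)=(x_1,x_2)$, with $0<x_i<1$, be the light-cone momentum fractions that it takes from the two hadrons. The inclusive spectrum is $d\sigma=d\sigma_H+d\sigma_S$, where $d\sigma_H$ is the factorised QCD cross section for $p_t>p_{tmin}$ and $d\sigma_S$ is the soft term. We assume that $d\sigma$ is non-negative, that its integral $\sigma_{inc}$ is finite, and that its distribution in $x$ has a density.

The overlap function satisfies $\int d^2b\,A(b)=1$ and $0<A(b)\le A(0)$. As in \cite{BS}, the mean number of scatters is $n(b)=2\chi(b)=A(b)\sigma_{inc}$, and
\begin{equation}
\sigma_{tot}=2\int d^2b\,\bigl[1-e^{-\chi(b)}\bigr],\qquad
\sigma_{inel}=\int d^2b\,\bigl[1-e^{-n(b)}\bigr].
\label{tot}
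\end{equation}
The measured $\sigma_{tot}$ determines $\sigma_{inc}$.

An \emph{event} $E$ is an unordered collection of $N\ge0$ scatters. We write $S(E)=\sum_j x(\omega_j)$ and $\one=(1,1)$, and read inequalities between pairs componentwise. An event is \emph{allowed} if $S\le\one$. A model is a probability distribution $P_b$ on events for each $b$. We call it \emph{consistent} if it has the following properties.
\begin{itemize}
\item[(i)] Momentum conservation: only allowed events occur.
\item[(ii)] Factorisation: the mean spectrum of scatters is $A(b)d\sigma$. That is, for every function $w\ge0$,
\begin{equation}
\Bigl\langle\sum_j w(\omega_j)\Bigr\rangle_b=A(b)\int w\,d\sigma .
\label{fact}
\end{equation}
\item[(iii)] Unitarity: $P_b(N=0)=e^{-2\chi(b)}$.
\end{itemize}
The Poisson distribution satisfies (ii) and (iii), but not (i).

In any consistent model the mean spectrum of an inelastic collision at $b=0$ is
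\begin{equation}
d\Lambda=\frac{A(0)\,d\sigma}{1-e^{-n(0)}},\qquad
\bar n\equiv\int d\Lambda=\frac{n(0)}{1-e^{-n(0)}}>1 .
\label{Lambda}
\end{equation}
We will often \emph{thin} an event, by keeping each scatter independently with some probability $k(\omega)$. This multiplies the mean spectrum by $k$, and an allowed event remains allowed.

\section{Expression for the event distribution}

We first construct a distribution of allowed events with mean spectrum $d\Lambda$, which we call \emph{parent} events. We then obtain every $P_b$ from it by thinning.

\subsection{The parent distribution}

Choose a number $\theta>0$ and define an enhanced spectrum
\begin{equation}
d\nu=\frac{d\Lambda}{D(x)},\qquad D(x)=\bigl[(1-x_1)(1-x_2)\bigr]^{\theta}.
\label{nu}
\end{equation}
In this section we assume that its distributions in $x_1$ and in $x_2$ obey
\begin{equation}
x_i\,\frac{d\nu}{dx_i}\le\theta,\qquad 0<x_i<1,\quad i=1,2 .
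\label{cond}
\end{equation}
Nothing else is assumed about the shape of the spectrum or the correlation between $x_1$ and $x_2$. Condition (\ref{cond}) will be replaced by an optimal one in Sec.5.1. The integral of $d\nu$ is finite, since $D\ge4^{-\theta}$ when both $x_i\le1/2$, and (\ref{cond}) bounds the rest.

We abbreviate $\sum_{N\ge0}\frac1{N!}\int d\nu(\omega_1)\cdots d\nu(\omega_N)$ by $\int dE$. By symmetry, one scatter can be singled out:
\begin{equation}
\int dE\,\sum_j f(\omega_j;E\setminus\omega_j)=\int d\nu(\omega)\int dE\,f(\omega;E),\qquad f\ge0 .
\label{mecke}
\end{equation}
This is the Mecke equation \cite{LP}. Define
\begin{equation}
Z(X)=\int dE\;\Theta\bigl(S(E)\le X\bigr),
\end{equation}
where $\Theta$ is 1 if its argument is true and 0 otherwise. The function $Z$ is non-decreasing in $X_1$ and $X_2$, and $Z(X)\ge1$ for $X\ge0$.

We draw a set of \emph{candidate} scatters from the distribution $dE\,\Theta(S\le\one)/Z(\one)$. This is a Poisson distribution conditioned on momentum conservation, of the kind familiar from loss networks \cite{Kelly}. By (\ref{mecke}) its mean spectrum is $d\nu\,Z(\one-x)/Z(\one)$. The mean spectrum therefore becomes exactly $d\Lambda$ if we thin the candidates with
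\begin{equation}
\kappa(x)=D(x)\,\frac{Z(\one)}{Z(\one-x)} .
\label{kappa}
\end{equation}
Dividing by a known suppression is also used in \cite{Werner}. The essential point here is to prove that $\kappa$ is a probability everywhere in phase space.

Fix $X_2\ge0$ and put $z(u)=Z(u,X_2)$. Then $dz(u)$ is the distribution of $S_1$ under $dE\,\Theta(S_2\le X_2)$, including the empty event at $u=0$. For any $\phi\ge0$, write $S_1$ as a sum over scatters and use (\ref{mecke}):
\begin{align}
\int u\,\phi(u)\,dz(u)
&=\int dE\int d\nu(\omega)\;x_1\,\phi(S_1+x_1)\,\Theta(S_2+x_2\le X_2)\nonumber\\
&\le\int dE\;\Theta(S_2\le X_2)\int d\nu(\omega)\;x_1\,\phi(S_1+x_1)\nonumber\\
&\le\theta\int dz(v)\int_0^\infty dx_1\,\phi(v+x_1)
\;=\;\theta\int_0^\infty du\,\phi(u)\,z(u).
\label{proof}
\end{align}
The second line relaxes the constraint on the other beam, and the third uses (\ref{cond}). Since $\phi$ is arbitrary, $z$ is absolutely continuous for $u>0$ and $uz'(u)\le\theta z(u)$. Hence $u^{-\theta}z(u)$ is non-increasing. The same argument applies with the beams exchanged, so for $0<X'\le X$,
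\begin{equation}
\left(\frac{X_1'X_2'}{X_1X_2}\right)^{\theta}\le\frac{Z(X')}{Z(X)}\le1 .
\label{key}
\end{equation}
Taking $X=\one$ and $X'=\one-x$ gives $D(x)\le\kappa(x)\le1$. The thinned candidates are therefore parent events.

\subsection{The expression for $P_b$}

We now impose unitarity. This step uses only the fact that parent events are allowed and have mean spectrum $d\Lambda$.

Thin a parent event of $N$ scatters with a constant probability $t$, and let $Q(t)$ be the probability that something survives. Then
\begin{equation}
\frac{Q(t)}{t}=\frac{\langle1-(1-t)^N\rangle}{t}=\Bigl\langle\sum_{j=0}^{N-1}(1-t)^j\Bigr\rangle .
\end{equation}
This is continuous in $t$, tends to $\bar n$ as $t\to0$, and is at most 1 at $t=1$. It is strictly decreasing, because $\bar n>1$ implies that $N\ge2$ has non-zero probability. Consider the equation
\begin{equation}
\frac{Q(t)}{t}=\bar n\,\frac{1-e^{-n(b)}}{n(b)} .
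\label{tb}
\end{equation}
Since $(1-e^{-n})/n$ is decreasing and $0<n(b)\le n(0)$, the right-hand side lies in $[1,\bar n)$. There is thus exactly one solution $t(b)$ in $(0,1]$.

We define $P_b$ as follows. With probability $e^{-n(b)}$ the event is empty. Otherwise it is a parent event thinned with $t(b)$ and conditioned to be non-empty. Properties (i) and (iii) hold by construction. The probability of each non-empty thinned event has been multiplied by
\begin{equation}
r(b)=\frac{1-e^{-n(b)}}{Q(t(b))},
\end{equation}
so by (\ref{tb}) the mean spectrum is
\begin{equation}
r(b)\,t(b)\,d\Lambda=\frac{n(b)}{\bar n}\,d\Lambda=A(b)\,d\sigma ,
\label{rt}
\end{equation}
which is (ii). We have proved the following.

\medskip\noindent
{\bf Result 1.} \emph{If (\ref{cond}) holds for some $\theta$, then (\ref{nu}), (\ref{kappa}) and (\ref{tb}) define a consistent model.}
\medskip

The eikonal is unchanged, and so are the total and elastic cross sections and the elastic slope. All scatters are treated symmetrically. The choice of $\theta$ affects only their correlations, to which we now turn.

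\subsection{The underlying event}

Equations (\ref{mecke}), (\ref{kappa}) and (\ref{rt}) give
\begin{equation}
\Bigl\langle\sum_j f(\omega_j;E\setminus\omega_j)\Bigr\rangle_b
=A(b)\int d\sigma(\omega')\,\bigl\langle f(\omega';U)\bigr\rangle .
\label{palm}
\end{equation}
Here $U$, the underlying event of a scatter $\omega'$ with fractions $x'$, is drawn from $dE\,\Theta(S\le\one-x')/Z(\one-x')$ and thinned with $t(b)\kappa$. A second use of (\ref{mecke}) gives the mean of any additive quantity in $U$:
\begin{align}
\Bigl\langle\sum_{\omega\in U}w(\omega)\Bigr\rangle
&=\int d^2b\,\frac{A(b)^2}{r(b)}\int d\sigma(\omega)\,w(\omega)\,C(x,x'),\label{ue}\\
C(x,x')&=\frac{Z(\one)\,Z(\one-x-x')}{Z(\one-x)\,Z(\one-x')} .
\end{align}
The Poisson model has $r=C=1$, and we can bound the departures from it. For $x+x'<\one$, (\ref{key}) gives
\begin{equation}
\prod_{i=1,2}\Bigl(1-\frac{x_i}{1-x_i'}\Bigr)^{\theta}\le C(x,x')\le\frac1{D(x)} .
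\end{equation}
For example, $\theta=3$, $x_i'\le0.05$ and $x_i\le0.005$ imply $0.968<C<1.031$.

To bound $r$, thin the parent to any spectrum $d\Lambda'\le d\Lambda$ and put $dg=d\Lambda'\,Z(\one)/Z(\one-x)\le d\nu$. Let $Z_u$ be $Z$ with $d\nu$ replaced by $d\nu-u\,dg$. The probability of an empty event is $P_{\emptyset}=Z_1(\one)/Z_0(\one)$, and differentiating in $u$ gives
\[
-\ln P_{\emptyset}=\int_0^1du\int dg\;\frac{Z_u(\one-x)}{Z_u(\one)} .
\]
Each $d\nu-u\,dg$ obeys (\ref{cond}), so (\ref{key}) applies to $Z_u$ as well as to $Z$. Hence
\begin{equation}
\int D\,d\Lambda'\le-\ln P_{\emptyset}\le\int D^{-1}d\Lambda' .
\label{void}
\end{equation}
Take $d\Lambda'=t\,d\Lambda=A\,d\sigma/r$ and write $n_D=A(b)\int D\,d\sigma$. Then $r(1-e^{-n_D/r})\le rQ<1$. The left side increases with $r$, and exceeds 1 at $r=2$ if $n_D\ge2$. In that case $r<2$, and
\begin{equation}
1-e^{-n(b)}\le r(b)\le\frac1{1-e^{-n_D/2}} ,
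\end{equation}
where the lower bound follows from $Q\le1$ and holds at every $b$. Thus, in collisions with many scatters, the mean activity at small $x$ is close to that of the Poisson model.

\section{The Monte Carlo implementation}

In this section we explain how the remnants are treated and how events are drawn.

\subsection{Assumptions behind the remnants}

For massless collinear remnants, $S\le\one$ is exactly the condition that four-momentum can be conserved. A fixed share can be reserved for each remnant by measuring $x_i$ in units of the available momentum. If initial-state showers are included, $\omega$ denotes the showered subprocess and $x_i$ the fraction at the end of the backward evolution.

One can also require that no valence quark scatters twice. Label the valence quarks by $v$, and let $V(\omega)$ be the set of those used by $\omega$. Take $d\nu=\xi^{|V|}d\Lambda/D$ for a constant $\xi$, and let $\nu_v$ be its integral over the scatters that use $v$. Let $Z(X;W)$ count the events with $S\le X$ in which no quark is repeated and none in the set $W$ is used. The proof (\ref{proof}) still holds, with the new restrictions on $\omega$ also dropped in its second line. Separating the events that use $v$ and applying (\ref{mecke}) gives
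\[
Z(X;W)\le(1+\nu_v)\,Z(X;W\cup\{v\}).
\]
So, if $d\nu$ obeys (\ref{cond}) and $1+\nu_v\le\xi$ for all $v$, then
\[
\kappa=\xi^{-|V|}D(x)\,Z(\one;\emptyset)/Z(\one-x;V)\le1,
\]
and Result 1 holds with this further constraint. We do not use this refinement below.

\subsection{Generation of an event}

The functions $Z(X)/Z(\one)$ and $t(b)$ are tabulated once for each energy. By (\ref{palm}), an event can then be generated in four steps.
\begin{itemize}
\item Draw a primary scatter $\omega'$ from $d\sigma$, restricted to the class of interest, and draw $b$ from $A(b)\,d^2b$.
\item Draw Poisson samples with mean spectrum $d\nu$ until one has $S\le\one-x'$. A failed sample is discarded as a whole.
\item Keep each of its members with probability $t(b)\kappa(x)$.
\item Accept the event with probability $1/N'$, where $N'$ is the number of its scatters in the class of interest, including $\omega'$.
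\end{itemize}
The last step removes the multiple counting in (\ref{palm}). If the class contains all scatters, the output is a minimum-bias sample with unit weights.

The efficiency of the second step has a lower bound independent of the energy. By the Harris inequality \cite{LP}, two decreasing events of a Poisson process are positively correlated; we apply this to $S_1\le1$ and $S_2\le1$. By (\ref{cond}), each $S_i$ is stochastically smaller than the sum of a Poisson process with spectrum $\theta\,dx/x$ on $(0,1)$. That sum is below 1 with probability $e^{-\gamma\theta}/\Gamma(\theta+1)$, where $\gamma$ is Euler's constant \cite{ABT}. Using (\ref{key}), the efficiency is at least $D(x')\,e^{-2\gamma\theta}/\Gamma(\theta+1)^2$.

\section{Comparison between the model and other treatments of momentum conservation}

The two usual prescriptions cannot satisfy (ii), as one sees by taking $w=x_1$ in (\ref{fact}). A veto that deletes scatters from a Poisson sample with spectrum $A\,d\sigma$ lowers $\langle S_1\rangle$ by at least the Poisson average of $\max(S_1-1,0)$, which is positive. In the simplest form of rescaling, each Poisson scatter takes its fraction of whatever momentum is left. The mean remnant fraction is then $\langle\prod_j(1-x_1(\omega_j))\rangle=e^{-m_b}$, with $m_b=A(b)\int x_1d\sigma$. The scatters carry $1-e^{-m_b}$ instead of $m_b$, a deficit of 30\% at $m_b=3/4$. Table 1 summarises the situation.

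\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
 & Momentum & Inclusive & Non-negative\\
 & conserved & spectrum kept & weights\\\hline
Poisson & no & yes & yes\\
Veto or rescaling & yes & no & yes\\
Unregularised sharing \cite{NEXUS,Werner} & yes & yes & not in general\\
EPOS4 \cite{Werner} & yes & at large $p_t$ & yes\\
This work & yes & yes & yes\\\hline
\end{tabular}
\end{center}
\caption{Treatments of momentum conservation in multiple scattering.}
\end{table}

\subsection{Results on the range of validity}

We now compare our construction with all possible consistent models. A \emph{packing} is a finite positive measure on allowed events, not necessarily normalised, whose spectrum of scatters is at least $d\Lambda$. Let $\B$ be the infimum of the total weights of packings. Thinning turns ``at least'' into ``equal to''. Only the distribution in $x$ matters, since the other variables can be drawn afterwards from $d\Lambda$ at fixed $x$.

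In a consistent model the inelastic events at $b=0$ form a packing of weight 1. So $\B\le1$ is necessary. Suppose conversely that $\B<1$.

We first show that the fractions may be rounded up to multiples of $1/K$ for some integer $K$. Take a packing of weight less than 1 whose spectrum has exactly the density $\lambda(x)$ of $d\Lambda$. Discard its events with more than $L$ scatters. The remaining density $\lambda_L$ tends to $\lambda$ in $L^1$ as $L\to\infty$, by monotone convergence. Multiply every $x$ by $1-\delta$. The resulting density $\lambda_{L,\delta}$ tends to $\lambda_L$ in $L^1$ as $\delta\to0$, because dilations are continuous in $L^1$. These events remain allowed after rounding if $K\ge L/\delta$. Finally, supply the deficit $\max(\lambda-\lambda_{L,\delta},0)$ with one-scatter events, which are always allowed. For large $L$ and small $\delta$ the total weight is still less than 1.

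The problem is now finite. Label by $\alpha$ the cells of the grid on which $d\Lambda$ has integral $\Lambda_\alpha>0$. Let $\mathcal N$ be the set of occupation vectors $(N_\alpha)$ that are allowed after rounding; they satisfy $\sum_\alpha N_\alpha\le K$. Every vector close enough to $(\Lambda_\alpha)$ is the mean of a probability distribution on $\mathcal N$: thin the packing, add one-scatter events, and give the remaining weight to the empty event. Hence the convex hull of $\mathcal N$ contains a ball of some radius $\rho>0$ about $(\Lambda_\alpha)$.

We can then use a standard argument for Gibbs distributions \cite{Gibbs}. The convex function
\begin{equation}
F(y)=\ln\sum_{N\in\mathcal N}\prod_\alpha\frac{e^{y_\alpha N_\alpha}}{N_\alpha!}-\sum_\alpha y_\alpha\Lambda_\alpha
\label{F}
\end{equation}
satisfies
\[
F(y)\ge\max_{N\in\mathcal N}\sum_\alpha y_\alpha(N_\alpha-\Lambda_\alpha)-\ln K!\ge\rho|y|-\ln K! ,
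\]
so it has a minimum. At the minimum set $d\nu=e^{y_\alpha}d\Lambda/\Lambda_\alpha$ in cell $\alpha$, and draw candidates as in Sec.3.1, using the rounded fractions in the constraint only. The equations $\partial F/\partial y_\alpha=0$ say that $\langle N_\alpha\rangle=\Lambda_\alpha$. Within each cell the scatters follow $d\Lambda$. The candidates are therefore parent events, with $\kappa=1$, and Sec.3.2 completes the model.

\medskip\noindent
{\bf Result 2.} \emph{If $\B>1$, no consistent model exists. If $\B<1$, our construction gives one, with $d\nu$ obtained by minimising (\ref{F}).}
\medskip

It remains to estimate $\B$. Since $S_i\le1$ in every allowed event,
\begin{equation}
\B\ge m\equiv\max_{i}\int x_i\,d\Lambda .
\label{lower}
\end{equation}
For an upper bound, call a scatter forward if $x_1\ge x_2$ and backward otherwise. Let $\ell_1$ be a non-increasing upper bound on the density of $x_1$ in the forward part of $d\Lambda$. Define $\ell_2$ likewise for $x_2$ in the backward part, and put
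\begin{equation}
m^*=\max_i\int_0^1x\,\ell_i(x)\,dx,\qquad
\epsilon=\int\min(x_1,x_2)\,d\Lambda .
\end{equation}
Fix $0<\delta<1$ and let $a=1-\delta$.

For one beam we use the known perfect packing of non-increasing densities \cite{Packing}, whose proof is short. Consider the spectrum $dx$ on $(0,u)$ with $u\le a$. Choose $j\ge0$ so that $a_j=2^{-j}a$ satisfies $a_j/2<u\le a_j$. Form events from $2^j$ scatters with fraction $x$ and $2^j$ with fraction $a_j-x$, with weight $2^{-j}dx$ for $a_j/2<x<u$. Each has total fraction $a$, and together they supply $dx$ on $(a_j-u,u)$. Repeat on what remains, $(0,a_j-u)$. Since $j$ increases at every step, all of $(0,u)$ is covered.

A non-increasing density on $(0,a)$ is a superposition of such spectra. Since every event carries the fraction $a$, the weight needed for $\ell_i$ on $(0,a)$ is at most $m^*/a$. After thinning, we have packed the forward scatters with $x_1<a$, and separately the backward ones with $x_2<a$.

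Add empty events until both measures have weight $m^*/a$, and combine their events in independent pairs. A combined event is allowed unless its backward scatters take more than $\delta$ from beam 1, or its forward ones more than $\delta$ from beam 2. By Markov's inequality such events have weight at most $\epsilon/\delta$. Split each of them into its two halves again, which adds at most $\epsilon/\delta$ to the weight. The forward half is allowed because $S_2\le S_1\le a$, and similarly for the backward half. Put the scatters with $\max_i x_i\ge a$ into one-scatter events. This proves

\medskip\noindent
{\bf Result 3.} \emph{For every $0<\delta<1$,}
\begin{equation}
m\le\B\le\frac{m^*}{1-\delta}+\frac{\epsilon}{\delta}+\int d\Lambda\;\Theta\bigl(\max_i x_i\ge1-\delta\bigr).
\label{upper}
\end{equation}

The two bounds meet at high energy for a rapidity plateau of height $c$,
\begin{equation}
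d\Lambda=c\,\bigl[(1-x_1)(1-x_2)\bigr]^{\eta}\,h(M)\,dM\,dY,\qquad
x_{1,2}=\frac{M}{\sqrt s}\,e^{\pm Y}<1 .
\end{equation}
Here $\eta>0$, and $h$ is a fixed probability density with finite mean, supported away from $M=0$. We may take $\ell_i=c(1-x)^\eta/x$, so that $m^*=c/(\eta+1)$. As $s\to\infty$, $m\to m^*$ by monotone convergence, and $\epsilon\le2c\langle M\rangle/\sqrt s\to0$. The last term of (\ref{upper}) is at most $2c\delta/(1-\delta)$. Letting $s\to\infty$ and then $\delta\to0$, we find
\begin{equation}
\lim_{s\to\infty}\B=\frac{c}{\eta+1} .
\end{equation}
The exact threshold at high energy is thus $c=\eta+1$. The explicit choice (\ref{nu}) with $\theta=\eta$ already covers $c\le\eta$ at every energy.

To indicate the scales involved, the form factor used in \cite{BS} has $1/A(0)=12\pi/\mu^2=20.7$~mb for $\mu^2=0.71$~GeV$^2$. Table 1 of that paper gives $\sigma_{inc}\simeq138$~mb at 1.8~TeV, so $n(0)\simeq6.7$. For parton densities falling as $(1-x)^3$ the natural choice is $\theta=3$. Condition (\ref{cond}) then permits $d\sigma/D$ to reach 62~mb per unit of $\ln x_i$, while the 138~mb are spread over about twelve units. This suggests ample room at parton level, although we have not evaluated (\ref{cond}) for a fitted set of densities.

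In the other direction, (\ref{lower}) shows that every consistent model with this form factor must obey
\begin{equation}
\int x_i\,d\sigma\le\frac{12\pi}{\mu^2}\bigl(1-e^{-n(0)}\bigr).
\label{necessary}
\end{equation}
This makes precise the observation of \cite{BBS} that independence fails beyond about ten showered scatters, each taking about a tenth of the energy. The limit applies already to the mean multiplicity at $b=0$. It is separate from the bound on the inelastic profile in \cite{RSS}.

\subsection{The invariance under changes of $p_{tmin}$}

Write $p$ for $p_{tmin}$. Since $\sigma_{inc}$ is fixed by (\ref{tot}), the soft cross section is non-negative only for $p\ge p_0$, where
\begin{equation}
\sigma_H(p_0)=\sigma_{inc}.
\end{equation}
We assume that this equation has a solution; in \cite{BS}, $\sigma_H$ is already 99~mb at 2~GeV and rising rapidly as $p$ falls. The total cross section thus determines $p_0$. We define the longitudinal distribution of the soft scatters by subtraction,
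\begin{equation}
\frac{d\sigma_S(p)}{dx_1dx_2}=\frac{d\sigma_H(p_0)}{dx_1dx_2}-\frac{d\sigma_H(p)}{dx_1dx_2}\ge0 .
\label{soft}
\end{equation}
At given $x$, their transverse momenta and colour connections may follow any kinematically allowed model.

The distribution of $d\sigma$ in $x$ is now independent of $p$. So are $\B$, $d\nu/d\sigma$, $\kappa$ and $t(b)$, which are constructed from it alone. Given the fractions of all scatters in an event, their other variables are independent draws from $d\sigma$ at fixed $x$. An event at any $p$ can therefore be obtained by generating one at $p_0$ and replacing each scatter with $p_t<p$ by a soft scatter with the same $x$. Conversely, suppose that the fractions in some consistent model have the same distribution for all $p\ge p_0$. Then (ii), together with $\sigma_S(p_0)=0$, forces (\ref{soft}).

\medskip\noindent
{\bf Result 4.} \emph{Suppose that $d\sigma_H(p_0)$ satisfies (\ref{cond}), or has $\B<1$. With the soft term (\ref{soft}), the consistent models at any two scales $p,p'\ge p_0$ can be generated together so that, in every event, they have the same number of scatters, the same momentum fractions, the same remnant momenta and the same scatters above $\max(p,p')$. No other longitudinal soft distribution permits this.}
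\medskip

The mean transverse activity can be made invariant too, while keeping the Gaussian form $e^{-\beta p_t^2}d^2p_t$ of \cite{BS}. At fixed $x$ the soft range is $0<p_t<p_{max}=\min(p,\sqrt{x_1x_2s}/2)$. As $\beta$ runs over the real line, the Gaussian mean of $p_t$ decreases strictly and continuously from $p_{max}$ to 0, its derivative being minus the covariance of $p_t$ and $p_t^2$. Hence a unique $\beta(x)$ reproduces the mean $p_t$ of the replaced scatters. We impose this condition in place of continuity at $p$. Since $C$ depends only on the fractions, (\ref{ue}) shows that \emph{the mean partonic $p_t$ sum of the underlying event, taken over all rapidities, is exactly independent of $p_{tmin}$ for every hard primary scatter}.

One may prefer a soft term other than (\ref{soft}), or one with its own overlap function. Let $d\Lambda_{b,p}$ be the desired mean spectra, with the soft normalisation $\sigma_S$ ranging over an interval. Suppose that they all lie below one spectrum $d\Lambda$ for which Sec.3.1 or Sec.5.1 supplies parent events. Give each parent scatter a uniform random number in $(0,1)$, and keep the scatter if that number is below $d\Lambda_{b,p}/d\Lambda$.

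Properties (i) and (ii) then hold, with $d\Lambda_{b,p}$ in place of $A\,d\sigma$. The scatters above $\max(p,p')$ again agree event by event, whatever the soft terms are. The mean number of scatters present in only one of the two events is $\int|d\Lambda_{b,p}-d\Lambda_{b,p'}|$. No pair of models with these spectra can do better, since the scatters they share have a mean spectrum of at most $\min(d\Lambda_{b,p},d\Lambda_{b,p'})$.

In this version (iii) serves to define the eikonal, which obeys (\ref{void}) when (\ref{cond}) holds. The probability of an empty event falls continuously and strictly with $\sigma_S$, because one-scatter parents occur throughout phase space. Each $\sigma_{tot}$ in the accessible range therefore fixes a unique $\sigma_S$, as in \cite{BS}.

\section{Discussion and Conclusion}

We have constructed an eikonal model in which the generated events conserve momentum and have exactly the inclusive and total cross sections that were put in. The weights are non-negative, and factorisation holds at all $p_t$. The construction is explicit under condition (\ref{cond}), and extends to every spectrum with $\B<1$. For $\B>1$ no model can meet the requirements, so only the borderline $\B=1$ is left undecided. With the soft term (\ref{soft}), the approximate independence of $p_{tmin}$ found in \cite{BS} becomes exact for the hard scatters, the longitudinal structure of the event and the mean partonic $p_t$ sum.

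These results have three limitations. First, the correlations between scatters are those of a model and are not derived from QCD. Second, property (ii) is the usual eikonal assumption at each $b$, which is stronger than factorisation after integration over $b$. A violation of (\ref{necessary}) would mean that the spectrum or the overlap function has to change, for instance through saturation. Third, hadron-level observables still depend on how soft scatters are given transverse momenta and colour connections, and through these on $p_{tmin}$.

We have not run a simulation, and we make no claim of a better fit to data. The next steps are to evaluate (\ref{cond}) and (\ref{necessary}) for showered scatters at LHC energies, and to test the algorithm of Sec.4 in a full event generator.

\end{document}
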